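\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{Maximum Entropy of Sums of Bounded Random Variables\\Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Shamai, Ordentlich (2006) showed that among independent \emph{symmetric} random variables on a common interval, the entropy of the sum is largest when one summand is uniform and the others are fair coin flips between the endpoints. The symmetry assumption is conjectured to be unnecessary. We prove this for three summands, the first nontrivial case, for Shannon entropy and for every R\'enyi entropy of order between $1$ and $2$. At order $2$ we determine all maximizers for any number of summands, both on an interval and on every alphabet $\{0,\dots,r\}$. This settles the conjecture of Asgarli, Hartglass, Ostrov and Walden on how to load dice so that their total is closest to uniform. The proof for Shannon entropy rests on a twisted form of the periodization identity for uniform noise channels. The Shannon problem with four or more summands is not resolved here.
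\end{abstract}

\section{Introduction}

A classical theorem of Shepp and Olkin \cite{SO} and Mateev \cite{Mateev} says that the entropy of a sum
\begin{align}
    S = X_1+\dots+X_n \label{eqn:S}
\end{align}
of independent bits is largest when all bits are fair. Shamai posed the corresponding problem for the differential entropy of independent summands with values in an interval, which we take to be $[0,1]$. Ordentlich \cite{Ordentlich} solved it for summands that are symmetric about $1/2$, and Yu \cite{Yu} shortened the proof. The optimal sum is
\begin{align}
    S_\star = B_{n-1}+U, \label{eqn:Sstar}
\end{align}
where $B_{n-1}$ is a sum of $n-1$ fair bits and $U$ is independent and uniform on $[0,1]$. As recorded in \cite[Section 2]{Kov}, $S_\star$ is conjectured to remain optimal without symmetry. For $n\le2$ this is immediate, since $S_\star$ is then uniform on $[0,n]$. Kova\v{c}evi\'c \cite{Kov} formulated an analogous conjecture on the alphabet $\{0,\dots,r\}$ and proved it for $n=2$; the ternary alphabet is treated in \cite{Kov3}.

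A parallel question concerns loaded dice. Gasarch and Kruskal \cite{GK} asked how close the total of a set of dice can be to uniform; see also \cite{MM} on approximate uniformity of convolutions. In Euclidean distance, this amounts to maximizing the R\'enyi entropy of order $2$ of \eqref{eqn:S} on a finite alphabet. Asgarli, Hartglass, Ostrov and Walden \cite{AHOW} found the optimal pair of dice and conjectured an explicit optimum for any number of dice. To our knowledge, both their conjecture and the interval problem without symmetry were open already for $n=3$.

The obstacle is that the linear inequality behind the symmetric case fails in general. For $n=3$ that inequality reads $\Prob(1<S<2)\ge1/2$ whenever $S$ has a density. If each $X_j$ lies just above $2/3$ with probability $3/4$ and just above $0$ otherwise, then $\E S$ is arbitrarily close to $3/2$, yet $\Prob(1<S<2)=27/64$.

We get around this with an idea from Zhang's determination of the capacity of uniform noise channels \cite{Zhang}. The output density $g$ of such a channel satisfies $\sum_{k\in\Z}g(s+k)=1$. A periodic function can therefore be inserted in the exponent of the reference density in Gibbs' inequality, and the right choice makes the entropy bound sharp. The conjectured optimizer \eqref{eqn:Sstar} is itself the output of a uniform noise channel. Since its input lies on the lattice, its density $g_n$ satisfies a whole family of such identities:
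\begin{align}
    \sum_{k\in\Z} e^{itk} g_n(s+k) = \Big(\frac{1+e^{it}}{2}\Big)^{n-1}, \qquad s\in(0,1),\ t\in\mathbb{R}. \label{eqn:twist}
\end{align}
For $n=3$ we take $t=\pi/2$ and insert in the exponent the real part of a function with $v(x+1)=iv(x)$. We choose $v$ from the summands, one Fourier coefficient at a time, so that it cancels the effect of their asymmetry. By \eqref{eqn:twist}, it lowers the normalizing constant to first order. An exponential integrability estimate then shows that the higher order terms cannot undo this gain. At order $2$, Parseval's identity replaces the construction of $v$, and the argument works for every $n$.

\section{Main results}

\paragraph{Notation.}
Logarithms are natural. If $S$ has density $f$, then $h_1(S)=-\int f\log f$ and $h_\alpha(S)=\frac{1}{1-\alpha}\log\int f^\alpha$ for $\alpha>1$. If $S$ has no density, these entropies are $-\infty$. We write $D(f\|g)$ for relative entropy. Let
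\begin{align*}
    b_m(k)=2^{-m}\binom mk, \qquad \beta_m=\sum_k b_m(k)^2=4^{-m}\binom{2m}{m},
\end{align*}
with $b_m(k)=0$ for $k\notin\{0,\dots,m\}$. We use the following version of the density of $S_\star$, which takes the midpoint value at each jump:
\begin{align*}
    g_n(y)=\tfrac12\big(b_{n-1}(\lfloor y\rfloor)+b_{n-1}(\lceil y\rceil-1)\big).
\end{align*}
A \emph{fair bit} is a random variable uniform on $\{0,1\}$.

Our first result removes the symmetry assumption from Ordentlich's theorem for three summands.

\begin{theorem}\label{thm:three}
Let $X_1,X_2,X_3$ be independent with values in $[0,1]$, and let $S$ be their sum.
\begin{enumerate}
    \item We have $h_1(S)\le\frac32\log2$.
    \item For $1<\alpha\le2$, we have $h_\alpha(S)\le\frac{1}{1-\alpha}\log\frac{2+2^\alpha}{4^\alpha}$.
    \item For each $\alpha\in[1,2]$, equality holds if and only if two summands are fair bits and the third is uniform on $[0,1]$.
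\end{enumerate}
\end{theorem}

The second result solves the problem of order $2$ completely. We rescale the alphabet $\{0,\dots,r\}$ so that it lies in $[0,1]$.

\begin{theorem}\label{thm:two}
Let $n\ge2$, let $X_1,\dots,X_n$ be independent with values in $[0,1]$, and let $S$ be their sum.
\begin{enumerate}
    \item We have $h_2(S)\le-\log\beta_{n-1}$. Equality holds if and only if $n-1$ summands are fair bits and the remaining one is uniform on $[0,1]$.
    \item If all summands take values in $\{0,\frac1r,\dots,1\}$, where $r\ge1$ is an integer, then
    \begin{align}
        \sum_y\Prob(S=y)^2\ge\frac{(2n-1)\,\beta_{n-1}}{(2n-1)r+1}. \label{eqn:dice}
    \end{align}
    Equality holds if and only if $n-1$ summands are fair bits and the remaining one has probability vector
    \begin{align}
        \frac{1}{(2n-1)r+1}\,(n,\,2n-1,\,\dots,\,2n-1,\,n). \label{eqn:die}
    \end{align}
\end{enumerate}
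\end{theorem}

The squared Euclidean distance from the law of $S$ to the uniform law on its $nr+1$ possible values is the left-hand side of \eqref{eqn:dice} minus $1/(nr+1)$. Hence the second item of Theorem~\ref{thm:two} proves the conjecture of \cite{AHOW} for $n$ dice with $r+1$ faces. For example, with three six-sided dice the least squared distance is $1/104$. It is attained when two dice show only $1$ and $6$, equally often, and the third has weights $(3,5,5,5,5,3)/26$.

\section{Discussion}

Theorem~\ref{thm:two} covers every number of summands and every alphabet size, whereas Theorem~\ref{thm:three} covers only three summands. The restriction comes from the method. For $n=3$, the function $\log g_n$ is, on its support, a constant plus a positive multiple of a cosine sampled at the centers of the unit cells. The same holds for $n=4$, but the resulting constants are too large for our estimate of the normalizing integral. For $n=5$, even a positive mixture of such cosines is impossible, because $1-\cos2t\le4(1-\cos t)$ while $\log6>4\log(3/2)$.

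We also do not prove Kova\v{c}evi\'c's conjecture for Shannon entropy on finite alphabets. Theorem~\ref{thm:two} does show that the structure predicted in \cite{Kov} is correct at order $2$: all summands but one are fair bits, and the last is a mixture of the uniform laws on the endpoints and on the interior points.

\section{Proofs}

Throughout, $\varepsilon_1,\dots,\varepsilon_n$ are independent uniform signs, independent of the summands. Define
\begin{align*}
    \psi_j(\omega)=\E e^{i\omega(X_j-1/2)}, \qquad S^\circ=\frac n2+\sum_{j=1}^n\varepsilon_j\Big(X_j-\frac12\Big).
\end{align*}
The characteristic functions of $S$ and of its symmetrization $S^\circ$ are given by
\begin{align}
    \E e^{i\omega(S-n/2)}=\prod_j\psi_j(\omega), \qquad \E e^{i\omega(S^\circ-n/2)}=\prod_j\re\psi_j(\omega). \label{eqn:cf}
\end{align}

We begin with the inequality for symmetric summands. It is in substance the key lemma of \cite{Ordentlich,Yu}. We include a proof because ties matter on finite alphabets. The proof uses the following case of Katona's intersection theorem \cite{Katona}. If $1\le t\le n$, $n+t$ is odd, and $\mathcal F$ is a family of subsets of $\{1,\dots,n\}$ with $|A\cap A'|\ge t$ for all $A,A'\in\mathcal F$, then
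\begin{align}
    |\mathcal F|\le2\sum_{j\ge(n+t-1)/2}\binom{n-1}{j}. \label{eqn:katona}
\end{align}

\begin{lemma}\label{lem:sym}
Let $a_1,\dots,a_n\in[0,1]$ be not all equal to $1$, and let $T=\frac n2+\frac12\sum_ja_j\varepsilon_j$.
\begin{enumerate}
    \item For every integer $k$ with $n/2<k\le n-1$,
    \begin{align*}
        \Prob(T>k)+\tfrac12\Prob(T=k)\le\Prob(B_{n-1}\ge k).
    \end{align*}
    \item We have $\E g_n(T)\ge\beta_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the sets $A$ with $\sum_{j\in A}a_j-\sum_{j\notin A}a_j>2k-n$. Adding this inequality for $A$ and $A'$ gives
\begin{align*}
    |A\cap A'|\ge\sum_{j\in A\cap A'}a_j-\sum_{j\notin A\cup A'}a_j>2k-n.
\end{align*}
By \eqref{eqn:katona} with $t=2k-n+1$, we get $\Prob(T>k)\le\Prob(B_{n-1}\ge k)$. This bound holds for arbitrary coefficients in $[-1,1]$, since their signs do not affect the law of $T$.

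Now assume, say, that $a_1<1$. Apply the bound with $a_1$ replaced by $a_1+\delta$ and by $a_1-\delta$. For small $\delta>0$, each sign pattern with $T>k$ is counted both times, and each pattern with $T=k$ is counted exactly once. Averaging proves the first item.

Let $\chi(u)$ equal $0$, $1/2$ or $1$ according as $u<0$, $u=0$ or $u>0$. For $0<y<n$,
\begin{align*}
    g_n(y)=b_{n-1}(\lfloor n/2\rfloor)-\sum_{n/2<k\le n-1}\big(b_{n-1}(k-1)-b_{n-1}(k)\big)\big(\chi(y-k)+\chi(n-y-k)\big),
\end{align*}
and the differences of binomial probabilities in this sum are positive. Both $T$ and $S_\star$ are symmetric about $n/2$ and lie in $(0,n)$ almost surely. The first item says that $\E\chi(T-k)\le\E\chi(S_\star-k)$. Thus $\E g_n(T)\ge\E g_n(S_\star)=\beta_{n-1}$.
\end{proof}

Given the summands, $S^\circ$ has the law of $T$ with $a_j=|2X_j-1|$. Suppose that $S$ has a density. Then some $X_j$ has no atoms, so $S^\circ$ has no atoms, and almost surely the $a_j$ are not all $1$. Lemma~\ref{lem:sym} then yields
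\begin{align}
    \E g_n(S^\circ)\ge\beta_{n-1}, \qquad\text{and, for } n=3,\qquad \Prob(1<S^\circ<2)\ge\tfrac12. \label{eqn:central}
\end{align}

The next lemma recovers the summands from the law of an optimal sum. It will give all the equality cases.

\begin{lemma}\label{lem:factor}
Suppose that $S$ has the law of $B_{n-1}+Y$, where $Y\in[0,1]$ is independent of $B_{n-1}$ and $\E Y=1/2$. Then $n-1$ of the summands $X_j$ are fair bits, and the remaining one has the law of $Y$.
\end{lemma}

\begin{proof}
Let $\rho$ be the $1$-periodic function with $\rho(x)=x(1-x)$ on $[0,1]$. For $x,y\in[0,1]$,
\begin{align*}
    \rho(x)+\rho(y)-\rho(x+y)=2\min\{xy,(1-x)(1-y)\}.
\end{align*}
So $\rho$ is subadditive, and strictly so when neither argument is an integer. Every random variable $X\in[0,1]$ satisfies $\Var X+\E\rho(X)=\E X\,(1-\E X)$. Using this first for $Y$ and then for the $X_j$, we obtain
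\begin{align*}
    \frac n4=\Var S+\E\rho(S)\le\sum_j\big(\Var X_j+\E\rho(X_j)\big)=\sum_j\E X_j\,(1-\E X_j)\le\frac n4.
\end{align*}
Hence all means are $1/2$, and almost surely at most one $X_j$ is not an integer. By independence, $n-1$ of the summands take values in $\{0,1\}$, so they are fair bits. Dividing moment generating functions identifies the law of the remaining one.
\end{proof}

We now construct the correction used for three summands. By \eqref{eqn:cf}, it must convert the real part of a product into the product of the real parts. This can be done with a multiplier from the disk
\begin{align*}
    \mathcal D=\{\theta\in\mathbb C:|\theta-\tfrac13|\le\tfrac23\}.
\end{align*}

\begin{lemma}\label{lem:disk}
For any $w_1,w_2,w_3\in\mathbb C$ there is $\theta\in\mathcal D$ with $\re(\theta w_1w_2w_3)=\prod_j\re w_j$.
\end{lemma}

\begin{proof}
Put $w=w_1w_2w_3$. If $w=0$, any $\theta\in\mathcal D$ works. Otherwise take
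\begin{align*}
    \theta=\frac13+\frac{M}{3w}, \qquad M=3\prod_j\re w_j-\re w.
\end{align*}
The required identity holds, and it remains to show that $|M|\le2|w|$. By homogeneity we may assume $w_j=e^{i\phi_j}$. Then
\begin{align*}
    M=\cos\phi_1\cdot\frac{3\cos(\phi_2-\phi_3)+\cos(\phi_2+\phi_3)}{2}+\sin\phi_1\sin(\phi_2+\phi_3).
\end{align*}
With $u=|\cos(\phi_2+\phi_3)|$, the Cauchy--Schwarz inequality gives
\[
    M^2\le\tfrac14(3+u)^2+1-u^2=4-\tfrac34(1-u)^2\le4. \qedhere
\]
\end{proof}

Let $I=[-\frac12,\frac12)$. For $\ell\in\Z$, define
\begin{align*}
    \omega_\ell=\frac\pi2+2\pi\ell, \qquad e_\ell(x)=e^{i\omega_\ell x}, \qquad c_\ell=\int_Ie_\ell(s)\dd s=\frac{(-1)^\ell\,2\sqrt2}{\pi(4\ell+1)}.
\end{align*}
The functions $e_\ell$ satisfy $e_\ell(x+1)=ie_\ell(x)$ and form an orthonormal basis of $L^2(I)$. In this basis, $1=\sum_\ell c_\ell e_\ell$. For $\gamma,u\ge0$, set
\begin{align*}
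    \Phi_\gamma(u)=\sum_{k\ge2}\frac{\gamma^{k-2}u^k}{k!}.
\end{align*}
Thus $\Phi_\gamma(0)=\Phi_\gamma'(0)=0$ and $\Phi_\gamma''(u)=e^{\gamma u}$.

A bounded multiplier can turn a jump into a logarithmic peak, so the corrections will not be uniformly bounded. The following estimate controls their exponential moments by their energy, however small that energy is. The splitting of coefficients in its proof is the usual one from real interpolation.

\begin{lemma}\label{lem:tail}
Let $v=\sum_\ell v_\ell e_\ell\in L^2(I)$ satisfy $|v_\ell|\le\frac43|c_\ell|$ for all $\ell$, and put $\Delta=\int_I|v|^2$.
\begin{enumerate}
    \item For $\lambda\ge0$, we have $\int_I(|v|-\lambda)_+^2\le\Delta\,e^{-4\lambda/3}$.
    \item For $0\le\gamma<4/3$, we have $\displaystyle\int_I\Phi_\gamma(|v|)\le\frac{\Delta}{2(1-3\gamma/4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $v\ne0$ and let $\mu_0=\max_\ell|v_\ell|$. For $0<\mu\le\mu_0$, define
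\begin{align*}
    \Lambda(\mu)=\sum_\ell(|v_\ell|-\mu)_+, \qquad R(\mu)=\sum_\ell\min\{|v_\ell|,\mu\}^2.
\end{align*}
Split each $v_\ell$ into two parts with the same argument and with moduli $(|v_\ell|-\mu)_+$ and $\min\{|v_\ell|,\mu\}$. This writes $v$ as a function bounded by $\Lambda(\mu)$ plus a function of squared norm $R(\mu)$. Therefore
\begin{align}
    \int_I(|v|-\Lambda(\mu))_+^2\le R(\mu). \label{eqn:split}
\end{align}

To estimate $R$, we claim that for every $x>0$,
\begin{align}
    \sum_{j\ge1\text{ odd}}\min\{x/j,1\}^2\le\frac{\pi^2}{8}x. \label{eqn:odd}
\end{align}
For $x\le1$, the sum equals $\pi^2x^2/8$. For $1\le x\le3$, it equals $1+(\pi^2/8-1)x^2$. The claim then reads $(x-1)\big((\pi^2/8-1)x-1\big)\le0$, which is true. For $x\ge3$, choose an integer $N\in[x/2,5x/6]$. By convexity,
\begin{align*}
    \sum_{j>2N\text{ odd}}j^{-2}\le\frac12\int_{2N}^\infty u^{-2}\dd u=\frac1{4N},
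\end{align*}
so the sum in \eqref{eqn:odd} is at most $N+x^2/(4N)\le17x/15<\pi^2x/8$. This proves the claim.

The numbers $|4\ell+1|$ run once through the positive odd integers. Taking $x=8\sqrt2/(3\pi\mu)$ in \eqref{eqn:odd} gives
\begin{align}
    R(\mu)\le\frac{\pi\sqrt2}{3}\mu\le\frac32\mu. \label{eqn:R}
\end{align}

Both $\Lambda$ and $R$ are continuous, and they are piecewise smooth on compact subintervals of $(0,\mu_0]$. Away from the points $|v_\ell|$, we have $\Lambda'(\mu)=-\#\{\ell:|v_\ell|>\mu\}$ and $R'(\mu)=-2\mu\Lambda'(\mu)$. By \eqref{eqn:R}, it follows that $(\log R)'\ge-\frac43\Lambda'$. Since $\Lambda(\mu_0)=0$ and $R(\mu_0)=\Delta$, integrating from $\mu$ to $\mu_0$ yields
\begin{align*}
    R(\mu)\le\Delta\,e^{-4\Lambda(\mu)/3}.
\end{align*}
The range of $\Lambda$ is $[0,\sum_\ell|v_\ell|)$, so \eqref{eqn:split} proves the first item for $\lambda$ in this interval. For $\lambda\ge\sum_\ell|v_\ell|$, the integral vanishes.

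For the second item, Taylor's formula gives
\begin{align*}
    \Phi_\gamma(u)=\frac{u^2}{2}+\frac\gamma2\int_0^\infty e^{\gamma\lambda}(u-\lambda)_+^2\dd\lambda.
\end{align*}
By the first item, $\int_I\Phi_\gamma(|v|)\le\frac\Delta2\big(1+\frac{\gamma}{4/3-\gamma}\big)$, which is the stated bound.
\end{proof}

We can now show that no choice of multipliers from $\mathcal D$ increases the normalizing constant of the reference density.

\begin{lemma}\label{lem:norm}
Let $\theta_\ell\in\mathcal D$ for $\ell\in\Z$, with only finitely many $\theta_\ell$ nonzero, and put
\begin{align*}
    W=\re\sum_\ell\theta_\ell c_\ell e_\ell, \qquad \Delta=\sum_\ell c_\ell^2|1-\theta_\ell|^2.
\end{align*}
There are constants $\delta_\alpha>0$, depending only on $\alpha\in[1,2]$, for which the following hold.
\begin{enumerate}
    \item We have $\int_{-3/2}^{3/2}2^{W}\le4-\delta_1\Delta$.
    \item If $1<\alpha\le2$, $p=\alpha/(\alpha-1)$ and $b=2^{\alpha-1}-1$, then $\int_{-3/2}^{3/2}|1+bW|^p\le2+2^\alpha-\delta_\alpha\Delta$.
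\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_\ell=1-\theta_\ell$. The condition $\theta_\ell\in\mathcal D$ is equivalent to $|z_\ell|^2\le\frac43\re z_\ell$, and it implies $|z_\ell|\le\frac43$. On $I$, define
\begin{align*}
    v=1-\sum_\ell\theta_\ell c_\ell e_\ell=\sum_\ell z_\ell c_\ell e_\ell, \qquad \xi=\re v,\quad\eta=\im v.
\end{align*}
Then $\int_I|v|^2=\Delta$, Lemma~\ref{lem:tail} applies to $v$, and
\begin{align}
    \int_I\xi=\sum_\ell c_\ell^2\re z_\ell\ge\frac34\Delta. \label{eqn:first}
\end{align}
Since $e_\ell(s\pm1)=\pm ie_\ell(s)$, we have
\begin{align}
    W(s)=1-\xi(s), \qquad W(s\pm1)=\pm\eta(s), \qquad s\in I. \label{eqn:cells}
\end{align}
When we sum over the three cells, the terms linear in $\eta$ cancel, and the term linear in $\xi$ has a coefficient independent of $s$. This is the identity \eqref{eqn:twist} at $t=\pi/2$. For the remaining terms, we use
\begin{align}
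    \Phi_\gamma(|\xi|)+\Phi_\gamma(|\eta|)\le\Phi_\gamma(|v|), \label{eqn:super}
\end{align}
which follows from $|\xi|^k+|\eta|^k\le|v|^k$ for $k\ge2$.

Both items reduce to one numerical inequality. Put $\sigma=\alpha-1\in[0,1]$ and
\begin{align*}
    \kappa=\frac{2^\sigma-1}{\sigma}, \qquad \gamma=(1-\sigma)\kappa,
\end{align*}
with $\kappa=\log2$ when $\sigma=0$. As a function of $\sigma$, $\kappa$ is convex, with endpoint values $\log2<0.7$ and $1$. Hence $\kappa\le0.7+0.3\sigma$, $\gamma\le1$, and
\begin{align*}
    \kappa+\frac98\gamma\le\frac{(0.7+0.3\sigma)(17-9\sigma)}{8}=\frac{11.9-1.2\sigma-2.7\sigma^2}{8}<\frac32.
\end{align*}
Equivalently, $\tau:=\frac32-\frac{\kappa}{1-3\gamma/4}>0$. By \eqref{eqn:first} and Lemma~\ref{lem:tail},
\begin{align}
    \int_I\big(2\xi-2\kappa\,\Phi_\gamma(|v|)\big)\ge\tau\Delta. \label{eqn:gain}
\end{align}

For the first item, $\kappa=\gamma=\log2$, and $2^u\le1+\kappa u+\kappa^2\Phi_\kappa(|u|)$ for all real $u$. From \eqref{eqn:cells}, \eqref{eqn:super} and \eqref{eqn:gain},
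\begin{align*}
    \int_{-3/2}^{3/2}2^W=\int_I\big(2\cdot2^{-\xi}+2^{\eta}+2^{-\eta}\big)\le4-\kappa\int_I\big(2\xi-2\kappa\,\Phi_\gamma(|v|)\big)\le4-\kappa\tau\Delta.
\end{align*}

For the second item, we have $p\ge2$, $\kappa=(p-1)b$ and $\gamma=(p-2)b$. If $a\ge1$, then $|a+bu|^{p-2}\le a^{p-2}e^{\gamma|u|}$ for all real $u$. Taylor's formula therefore gives
\begin{align*}
    |a+bu|^p\le a^p+pb\,a^{p-1}u+pb\,\kappa\,a^{p-2}\Phi_\gamma(|u|).
\end{align*}
On the two outer cells we use $a=1$. On the middle cell we use $a=1+b$, for which $a^p=2^\alpha$, $a^{p-1}=2$ and $a^{p-2}\le2$. This yields
\[
    \int_{-3/2}^{3/2}|1+bW|^p\le2+2^\alpha-pb\int_I\big(2\xi-2\kappa\,\Phi_\gamma(|v|)\big)\le2+2^\alpha-pb\,\tau\Delta. \qedhere
\]
\end{proof}

The two theorems now follow from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume that $S$ has a density $f$. By Lemma~\ref{lem:disk} and \eqref{eqn:cf}, there are $\theta_\ell\in\mathcal D$ such that
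\begin{align}
    \re\big(\theta_\ell\,\E e_\ell(S-\tfrac32)\big)=\E e_\ell(S^\circ-\tfrac32), \qquad \ell\in\Z. \label{eqn:match}
\end{align}

Let $V(x)=i^k$ for $x\in k+I$, $k\in\Z$. The function $e^{-i\pi x/2}V(x)$ is $1$-periodic, has modulus $1$, and has Fourier coefficients $c_\ell$. With $t_{N,\ell}=(1-|\ell|/N)_+$, define
\begin{align*}
    V_N=\sum_\ell t_{N,\ell}\,c_\ell e_\ell, \qquad W_N=\re\sum_\ell t_{N,\ell}\,\theta_\ell c_\ell e_\ell.
\end{align*}
By Fej\'er's theorem, $|V_N|\le1$ and $V_N\to V$ off $\Z+\frac12$. On $[-\frac32,\frac32)$, the function $\re V$ is the indicator of $I$. Since $S^\circ$ has no atoms, \eqref{eqn:match} and \eqref{eqn:central} give
\begin{align}
    m_N:=\E W_N(S-\tfrac32)=\E\re V_N(S^\circ-\tfrac32)\longrightarrow\Prob(1<S^\circ<2)\ge\tfrac12. \label{eqn:mean}
\end{align}

The disk $\mathcal D$ is convex and contains $0$, so Lemma~\ref{lem:norm} applies to $W_N$, with
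\begin{align*}
    \Delta_N=\sum_\ell c_\ell^2|1-t_{N,\ell}\theta_\ell|^2.
\end{align*}
Gibbs' inequality, with reference density proportional to $2^{W_N(y-3/2)}$ on $[0,3]$, gives
\begin{align}
    h_1(S)\le\log(4-\delta_1\Delta_N)-m_N\log2. \label{eqn:gibbs}
\end{align}
Letting $N\to\infty$ proves the first item. For $1<\alpha\le2$, H\"older's inequality gives
\begin{align}
    1+b\,m_N\le\|f\|_\alpha\,(2+2^\alpha-\delta_\alpha\Delta_N)^{1/p}. \label{eqn:holder}
\end{align}
Since $1+b/2=(2+2^\alpha)/4$, letting $N\to\infty$ shows that $\|f\|_\alpha\ge(2+2^\alpha)^{1/\alpha}/4$. This is the second item.

The density $g_3$ attains both bounds. Conversely, suppose that equality holds for some $\alpha\in[1,2]$. Then \eqref{eqn:gibbs} or \eqref{eqn:holder} forces $\Delta_N\to0$, so $\theta_\ell=1$ for every $\ell$. Thus $W_N=\re V_N$, and \eqref{eqn:mean} gives $\Prob(1<S<2)\ge1/2$. If $\alpha=1$, the identity
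\begin{align*}
    h_1(S)=\log4-\Prob(1<S<2)\log2-D(f\|g_3)
\end{align*}
implies that $f=g_3$ almost everywhere. If $\alpha>1$, then
\begin{align*}
    \int fg_3^{\alpha-1}\ge\int g_3^\alpha=\|f\|_\alpha\|g_3^{\alpha-1}\|_p.
\end{align*}
This is equality in H\"older's inequality, so again $f=g_3$ almost everywhere. Lemma~\ref{lem:factor} with $Y=U$ identifies the summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For the first item, we may assume that $S$ has a density $f\in L^2$. By \eqref{eqn:cf} and Plancherel's theorem, $S^\circ$ has a density $f^\circ$ with $\|f^\circ\|_2\le\|f\|_2$. Put $g=g_n$. Then \eqref{eqn:central} says that $\langle f^\circ,g\rangle\ge\|g\|_2^2=\beta_{n-1}$. Hence
\begin{align}
    \|f\|_2^2\ge\|f^\circ\|_2^2=\|f^\circ-g\|_2^2+2\langle f^\circ,g\rangle-\|g\|_2^2\ge\|f^\circ-g\|_2^2+\|g\|_2^2, \label{eqn:chain}
\end{align}
which proves the bound.

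For the second item, let $f$ and $f^\circ$ be the mass functions of $S$ and $S^\circ$ on $\frac1r\Z$. Parseval's identity and \eqref{eqn:cf} again give $\|f^\circ\|_2\le\|f\|_2$. Let $Y$ have the law \eqref{eqn:die}, let $g$ be the mass function of the independent sum $B_{n-1}+Y$, and put $L=(2n-1)r+1$. Separating the residues modulo $1$, we find
\begin{align}
    L\,g(y)=\begin{cases}
        (2n-1)\,b_{n-1}(\lfloor y\rfloor), & y\in\frac1r\Z\setminus\Z,\\
        2n\,b_n(y), & y\in\Z.
    \end{cases} \label{eqn:g}
\end{align}
The formula for $\beta_m$ shows that $K:=(2n-1)\beta_{n-1}=2n\beta_n$. Consequently,
\begin{align*}
    \|g\|_2^2=\frac{(r-1)(2n-1)^2\beta_{n-1}+4n^2\beta_n}{L^2}=\frac KL,
\end{align*}
which is the right-hand side of \eqref{eqn:dice}.

To estimate $\langle f^\circ,g\rangle=\E g(S^\circ)$, condition on the summands. If all of them lie in $\{0,1\}$, then $S^\circ$ has mass function $b_n$, and the conditional mean of $Lg(S^\circ)$ is $2n\beta_n=K$. Otherwise, note that $g_n(k)=b_n(k)$ for $k\in\Z$, so that $Lg\ge(2n-1)g_n$ on $\frac1r\Z$ by \eqref{eqn:g}. Lemma~\ref{lem:sym} then shows that the conditional mean is at least $(2n-1)\beta_{n-1}=K$. Thus $\langle f^\circ,g\rangle\ge\|g\|_2^2$. So \eqref{eqn:chain} holds here too, and it proves \eqref{eqn:dice}.

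In both items the stated summands give $f=g$ and attain the bound. Conversely, suppose that $\|f\|_2=\|g\|_2$. Then \eqref{eqn:chain} forces $f^\circ=g$ and $\|f^\circ\|_2=\|f\|_2$. The latter implies that $\prod_j|\re\psi_j|=\prod_j|\psi_j|$ near $0$, where no $\psi_j$ vanishes. So each $\im\psi_j$ vanishes near $0$, and hence on $\mathbb R$ by analyticity. By \eqref{eqn:cf}, $f=f^\circ=g$, and Lemma~\ref{lem:factor} identifies the summands.
\end{proof}

\end{document}
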